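\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, hyperref}

\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}

\title[Optimal Cost of Approximations for L\'evy Driven SDEs]{On the Optimal Cost of Explicit Approximations for L\'evy Driven SDEs with Arbitrary Small Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithmic factors, the cost of computing $Ef(x)$, where $x$ solves a L\'evy driven SDE and $f$ is Lipschitz for the supremum norm on path space. An explicit multilevel Euler-type algorithm attains root mean square error $\varepsilon$ at cost $\varepsilon^{-2}$ times a power of $\log(1/\varepsilon)$, and the exponent cannot be lowered. This holds in every dimension, for small jumps of any activity, for degenerate noise, and for super-linear drift and diffusion coefficients. The best general bounds known to us deteriorate to $\varepsilon^{-6}$ as the Blumenthal--Getoor index tends to $2$, even for Lipschitz coefficients. The proof rests on a small Gaussian perturbation of the Euler scheme, after which the law of the whole path depends on the small jumps only through a few of their moments, up to an exponentially small error in total variation.
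\end{abstract}
\maketitle

\section{Introduction}

We work on a filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},P)$ under the usual conditions. It carries an $\mathbb R^m$-valued Wiener process $w$ and a Poisson random measure $N(dt,dz)$ with marks in $Z:=\mathbb R^r\setminus\{0\}$ and L\'evy measure $\nu$. The compensated measure is denoted by $\tilde N$. We study the $\mathbb R^d$-valued SDE
\begin{align}\label{eq:sde}
dx_t=b(x_t)dt+\sigma(x_t)dw_t+\int_Z\gamma(x_{t-},z)\tilde N(dt,dz),\qquad t\in[0,1],
\end{align}
with a deterministic initial value $x_0$. The main example is $\gamma(x,z)=c(x)z$, which gives an equation driven by an $r$-dimensional L\'evy process.

Let $n$ be a power of two and $t_k:=k/n$. Our Euler-type scheme starts from $x^n_0=y_0=x_0$ and is given, for $t\in[t_k,t_{k+1}]$, by
\begin{align}
x^n_t&=x^n_{t_k}+b^n(y_k)(t-t_k)+\sigma^n(y_k)(w_t-w_{t_k})+\int_{t_k}^t\!\int_Z\gamma(y_k,z)\tilde N(ds,dz),\label{eq:scheme}\\
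y_k&=x^n_{t_k}+A_kg_k,\qquad A_k:=1+\max_{j<k}|y_j|,\qquad k=1,\dots,n.\label{eq:dither}
\end{align}
Here $b^n$ and $\sigma^n$ are tamed coefficients. The sequence $(g_k)$, which we call the \emph{dither}, is a small artificial noise independent of $w$ and $N$. Both are specified in Section \ref{sec:results}.

For $g\equiv0$ this is the scheme of Kumar and Sabanis \cite{KS}, which builds on \cite{HJK,Sab}. They proved $\mathcal L^2$-convergence with rate arbitrarily close to $1/2$ when $b$ and $\sigma$ grow super-linearly. Rate $1/2$ is what the multilevel Monte Carlo method \cite{Giles} needs in order to compute expectations with error $\varepsilon$ at a cost of about $\varepsilon^{-2}$. But when $\nu(Z)=\infty$, the Poisson integral in \eqref{eq:scheme} can be sampled only in special cases, and the cost of approximating it may dominate everything else. The practical question is therefore whether the cost $\varepsilon^{-2}$ can be attained for a general L\'evy measure.

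For globally Lipschitz coefficients, $\gamma(x,z)=c(x)z$ and Lipschitz functionals of the path, the known results depend on the Blumenthal--Getoor index $\beta\in[0,2]$ of $\nu$. We suppress arbitrarily small losses in the exponents. Dereich and Heidenreich \cite{DH} discard the small jumps. They obtain cost $\varepsilon^{-2}$ for $\beta\le1$ and $\varepsilon^{-2\beta/(2-\beta)}$ for $\beta>1$. Dereich \cite{Der} replaces the small jumps by a Wiener process, as in \cite{AR}, and obtains $\varepsilon^{-6\beta/(4-\beta)}$ for $\beta\ge4/3$. His exponent exceeds $2$ for every $\beta>1$ and tends to $6$ as $\beta\to2$. To our knowledge these bounds have not been improved for general L\'evy measures. Related work treats Wasserstein bounds for the Gaussian substitution \cite{Four,Zh}, smooth functions of the final value \cite{KOT}, final values under non-degeneracy conditions \cite{BQ}, and extrema of scalar L\'evy processes \cite{GM}. See \cite{DWZ} for a recent tamed scheme.

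We show that the cost is $\varepsilon^{-2}$, up to logarithms, for every $\beta\in[0,2]$, and that this remains true for super-linear $b$ and $\sigma$. No density, symmetry, Cram\'er or ellipticity condition is imposed. We also obtain optimal Wasserstein rates for the simulation of a single path.

The method is as follows. The small jumps are replaced by jumps of a few fixed sizes, chosen to reproduce a logarithmic number of moments. The number of jumps of each size in a time step is a Poisson variable, which is cheap to sample however large its mean. To justify the replacement we use the dither. Since the coefficients in \eqref{eq:scheme} are evaluated at the perturbed states, $(y_1,\dots,y_n)$ has an explicit density. In this density one additional jump acts as a translation of the dither by a monotone sequence. The dither is small in the supremum norm and is nevertheless almost invariant under all such translations. As a result, the replacement is nearly invisible in total variation. The multilevel estimator then needs no coupling between different L\'evy measures, whereas such couplings limit the rate in \cite{Der}.

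Several ingredients are borrowed. Matching moments of the L\'evy measure is used in \cite{KOT} for smooth test functions. That matched moments give closeness in total variation after Gaussian smoothing is familiar from mixture models \cite{WY}. Our dither is the binary tree noise of differential privacy \cite{CSS,DNPR}, and the comparison of laws is a form of Lindeberg's method. The lower bound follows Bakhvalov's method, as used for diffusions in \cite{CDMR}.

We end with notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $xy$ is the inner product. The space $D$ of c\`adl\`ag paths on $[0,1]$ carries the $\sigma$-algebra generated by the coordinates, and $\|\cdot\|$ is the supremum norm. The class $\mathrm{Lip}_1$ consists of the measurable $f:D\to\mathbb R$ with $|f(x)-f(\bar x)|\le\|x-\bar x\|$. For random paths $X$ and $Y$, $d_{TV}(X,Y)$ and $\mathcal W_2(X,Y)$ are the infima of $P(X\ne Y)$ and of $(E\|X-Y\|^2)^{1/2}$ over all couplings. The constant $K$ may change from line to line. It depends only on the dimensions, $x_0$, $b(0)$, $\sigma(0)$, the constants in the assumptions and the moment exponent under consideration.

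\section{Assumptions and Description of Results}\label{sec:results}

We fix $L\ge1$, $\chi\ge0$, $p_1>2$ and $p_0>6\chi+2$. The following assumptions are in force throughout, for all $x,\bar x\in\mathbb R^d$ and $z\in Z$.

\begin{assumptionA}\label{as:coer}
$2xb(x)+(p_0-1)|\sigma(x)|^2\le L(1+|x|^2)$.
\end{assumptionA}
\begin{assumptionA}\label{as:mono}
$2(x-\bar x)(b(x)-b(\bar x))+(p_1-1)|\sigma(x)-\sigma(\bar x)|^2\le L|x-\bar x|^2$.
\end{assumptionA}
\begin{assumptionA}\label{as:poly}
$|b(x)-b(\bar x)|\le L(1+|x|^\chi+|\bar x|^\chi)|x-\bar x|$.
\end{assumptionA}
\begin{assumptionA}\label{as:gamma}
The function $\gamma$ is measurable, $|\gamma(x,z)|\le L(1+|x|)|z|$, and $|\gamma(x,z)-\gamma(\bar x,z)|\le L|x-\bar x||z|$.
\end{assumptionA}
\begin{assumptionA}\label{as:analytic}
For small $z$, the function $\gamma(x,\cdot)$ is analytic. Precisely, it extends holomorphically from $\{z\in Z:|z|<1/L\}$ to the ball of radius $1/L$ in $\mathbb C^r$, and the bound $|\gamma(x,z)|\le L(1+|x|)|z|$ holds there.
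\end{assumptionA}
\begin{assumptionA}\label{as:nu}
The measure $\nu$ belongs to the class $\mathscr M$ of measures $\mu$ on $Z$ with $\int_Z|z|^2\vee|z|^{p_0}\mu(dz)\le L$.
\end{assumptionA}

A-\ref{as:coer} to A-\ref{as:poly} are conditions of the type used in \cite{KS}. A-\ref{as:gamma} and A-\ref{as:analytic} hold for $\gamma(x,z)=c(x)z$ whenever $c$ is Lipschitz. A-\ref{as:nu} holds near the origin for every L\'evy measure, so it restricts only the large jumps.

\smallskip
\noindent\emph{The scheme.} Let $n=2^J$ and let $M\ge J+2$ be an integer. As in \cite{KS}, set
$$
b^n(x):=\frac{b(x)}{1+n^{-1/2}|x|^{2\chi}},\qquad \sigma^n(x):=\frac{\sigma(x)}{1+n^{-1/2}|x|^{2\chi}}.
$$
Let $\mathscr D$ be the family of dyadic blocks $\{i2^l+1,\dots,(i+1)2^l\}\subset\{1,\dots,n\}$, $0\le l\le J$. Take independent, $\mathscr F_0$-measurable, standard Gaussian vectors $\xi_I\in\mathbb R^d$, $I\in\mathscr D$, and put
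\begin{align}\label{eq:G}
G_k:=s\sum_{I\in\mathscr D,\ I\ni k}\xi_I,\qquad s:=\frac{1}{8M\sqrt n}.
\end{align}
The dither is $g:=G$ if $\max_k|G_k|\le1/(2\sqrt n)$, and $g:=0$ otherwise. The output of the scheme is the step function
\begin{align}\label{eq:output}
\bar x^n_t:=y_k+\int_{t_k}^t\int_{|z|>n^{-1/2}}\gamma(y_k,z)N(ds,dz),\quad t\in[t_k,t_{k+1}),\qquad \bar x^n_1:=y_n.
\end{align}
We write $x[\mu]$ and $\bar x^n[\mu]$ when $N$ has L\'evy measure $\mu$ in place of $\nu$.

\smallskip
\noindent\emph{Compression of the small jumps.} Two measures $\mu,\mu'\in\mathscr M$ are called \emph{$(\delta,M)$-equivalent} if they agree on $\{|z|>\delta\}$ and
$$
\int_{|z|\le\delta}z^\alpha\mu(dz)=\int_{|z|\le\delta}z^\alpha\mu'(dz)\qquad\text{for all multi-indices with }2\le|\alpha|\le M.
$$
They are then $(\delta',M)$-equivalent for every $\delta'\ge\delta$.

The Richter--Tchakaloff theorem \cite[Theorem 1.24]{Sch} states that, given a finite measure and $l$ integrable functions on a measurable space, some positive measure with at most $l$ atoms gives these functions the same integrals. Apply it to $|z|^2\nu(dz)$ on $\{0<|z|\le\delta\}$ and to the functions $z^\alpha/|z|^2$. For $\delta\le1$ this yields a measure in $\mathscr M$ which is $(\delta,M)$-equivalent to $\nu$ and consists of at most $(M+1)^r$ atoms on $\{|z|\le\delta\}$. We call it a \emph{$(\delta,M)$-compression} of $\nu$. We set
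\begin{align}\label{eq:delta}
\delta_n:=\frac{1}{1024\,LM^{3/2}\sqrt n}
\end{align}
and let $\nu_n$ be a $(\delta_n,M)$-compression of $\nu$.

\smallskip
\noindent\emph{Cost.} We use the real number model, as in \cite{Der,DH}. Each of the following has unit cost:
\begin{itemize}
\item an elementary operation, or a uniform or Gaussian random number;
\item an evaluation of $b$, $\sigma$, $\gamma$, $\nu(|z|>\delta)$ or $\int_{|z|>\delta}\gamma(x,z)\nu(dz)$;
\item a sample from the normalised restriction of $\nu$ to $\{|z|>\delta\}$.
\end{itemize}
Evaluating $f$ at a step function costs the number of its steps. The atoms and weights of the compressions depend only on $\nu$, $L$ and the accuracy. They are treated as given constants, like the covariance matrices of the small jumps in \cite{Der}; see Remark \ref{rem:table}.

\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1/2]$, the multilevel estimator $\hat S_\varepsilon$ of Section \ref{sec:mlmc} satisfies
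$$
\sup_{f\in\mathrm{Lip}_1}\big(E|\hat S_\varepsilon(f)-Ef(x)|^2\big)^{1/2}\le K\varepsilon,
$$
and its expected cost is at most $K\varepsilon^{-2}(\log(1/\varepsilon))^{4+\max(3,r)}$.
\end{thm}

The exponent $2$ is optimal already for the driving noise itself, with or without a Gaussian part.

\begin{thm}\label{thm:lower}
Let $d=m=r=1$ and $x_t=aw_t+\int_0^t\int_Zz\tilde N(ds,dz)$. Suppose that, for some $\beta>0$ and all small $u>0$,
$$
a^2u^{-2}+\int_Z\min(1,z^2/u^2)\,\nu(dz)\ge u^{-\beta}.
$$
Let $\hat S$ be a randomised algorithm which has access to $f$ only through evaluations and uses at most $\tau$ of them on average, for every $f\in\mathrm{Lip}_1$. Then, for all large $\tau$,
$$
\sup_{f\in\mathrm{Lip}_1}\big(E|\hat S(f)-Ef(x)|^2\big)^{1/2}\ge K^{-1}\tau^{-1/2}(\log\tau)^{-4/\beta}.
$$
\end{thm}

The next result is the key to Theorem \ref{thm:main}. Its proof uses no regularity of the coefficients in the state variable.

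\begin{thm}\label{thm:tv}
If $\mu,\mu'\in\mathscr M$ are $(\delta_n,M)$-equivalent, then
$$
d_{TV}\big(\bar x^n[\mu],\bar x^n[\mu']\big)\le Ke^{-2M}.
$$
\end{thm}

It also gives the following bounds for single paths.

\begin{thm}\label{thm:wass}
There is a constant $K_0$, depending only on $p_0$, such that the following hold for $\delta\in(0,1/2]$.
\begin{enumerate}[(i)]
\item If $\mu,\mu'\in\mathscr M$ are $(\delta,M)$-equivalent and $M\ge K_0\log(1/\delta)$, then
$$
\mathcal W_2(x[\mu],x[\mu'])\le K\delta(\log(1/\delta))^{5/2}.
$$
\item With $M=\lceil K_0\log(2n)\rceil$, the path $\bar x^n[\nu_n]$ can be simulated at expected cost $Kn(\log(2n))^{\max(3,r)}$, and
$$
\mathcal W_2(x,\bar x^n[\nu_n])\le Kn^{-1/2}\log(2n).
$$
\item Let $\sigma\equiv0$, $\chi=0$ and $\beta\in[1,2]$. Suppose that $\int_Z\min(1,|z|^2/u^2)\nu(dz)\le Lu^{-\beta}$ for $u\in(0,1]$. Then one can simulate, at expected cost $K\delta^{-\beta}(\log(1/\delta))^r$, a step function whose $\mathcal W_2$-distance from $x$ is at most $K\delta(\log(1/\delta))^{5/2}$.
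\end{enumerate}
\end{thm}

The four theorems are proved in Section \ref{sec:proofs}. For comparison with (i), the bound of \cite{Der} for the Gaussian substitution is of order $\delta^{1-\beta/4}$, up to logarithms. The powers in (ii) and (iii) cannot be improved by step functions. Indeed, a function with $n$ steps stays at distance of order at least $n^{-1/2}$ from a Wiener path, and a step function within distance $\delta/2$ of a path must jump whenever that path has a jump larger than $\delta$. We have not optimised the logarithms.

\subsection{Simulation of the scheme}\label{sec:sim}
Let $z_i$ and $\lambda_i$ be the atoms and weights of $\nu_n$ on $\{|z|\le\delta_n\}$. When $N$ has L\'evy measure $\nu_n$, the small jumps contribute
$$
\sum_i\gamma(y_k,z_i)\,(P_{k,i}-\lambda_i/n)
$$
to step $k$ of \eqref{eq:scheme}, where the $P_{k,i}$ are independent Poisson variables with means $\lambda_i/n$. A Poisson variable can be sampled at an expected cost that is bounded uniformly in its mean \cite[Chapter X]{Dev}. The jumps larger than $\delta_n$ are simulated one by one, and their expected number is at most $L\delta_n^{-2}\le KnM^3$. The dither costs $Kn$. Hence the expected cost of $f(\bar x^n[\nu_n])$ is at most
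\begin{align}\label{eq:cost}
KnM^{\max(3,r)}.
\end{align}
The same data, summed over pairs of steps, drive $\bar x^{n/2}[\nu_n]$.

\begin{rem}\label{rem:table}
Theorem \ref{thm:main} uses $O((\log(1/\varepsilon))^{r+1})$ atoms and weights in total. For $r=1$ they come from a Gauss quadrature rule for $z^2\nu(dz)$ on $[-\delta,\delta]$ with no node at zero. The same applies to each component of a L\'evy process with independent components. For general $\nu$ we use only their existence, and we do not estimate the one-time work of finding them.
\end{rem}

\subsection{The multilevel algorithm}\label{sec:mlmc}
Let $J_*\ge0$ be the least integer with $(J_*+2)2^{-J_*/2}\le\varepsilon$, and use $M:=J_*+2$ on all levels. Put $Q_0:=f(\bar x^1[\nu_1])$ and
$$
Q_J:=f(\bar x^n[\nu_n])-f(\bar x^{n/2}[\nu_n]),\qquad n=2^J,\quad 1\le J\le J_*.
$$
The two paths in $Q_J$ share $w$ and $N$ and have independent dithers. Define
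$$
\hat S_\varepsilon(f):=\sum_{J=0}^{J_*}\frac1{S_J}\sum_{i=1}^{S_J}Q_J^{(i)},\qquad S_J:=\lceil\varepsilon^{-2}M^32^{-J}\rceil,
$$
where the $Q_J^{(i)}$ are independent copies of $Q_J$. Since different levels use different L\'evy measures, the expectations do not telescope exactly. Theorem \ref{thm:tv} shows that the defect is negligible.

\section{Moment Bounds}\label{sec:moments}

In this section $N$ has an arbitrary L\'evy measure $\mu\in\mathscr M$. The constants do not depend on $\mu$, $n$ or $M$.

\begin{rem}\label{rem:coef}
By A-\ref{as:mono} and A-\ref{as:poly},
$$
|\sigma(x)-\sigma(\bar x)|^2\le K(1+|x|^\chi+|\bar x|^\chi)|x-\bar x|^2.
$$
Consequently,
\begin{gather*}
|b^n(x)|\le Kn^{1/4}(1+|x|),\qquad |\sigma^n(x)|^2\le K\min(n^{1/4},1+|x|^\chi)(1+|x|)^2,\\
|b(x)-b^n(x)|^2+|\sigma(x)-\sigma^n(x)|^2\le Kn^{-1}(1+|x|)^{6\chi+2}.
\end{gather*}
Since the taming factor lies in $(0,1]$, A-\ref{as:coer} also holds for $b^n$ and $\sigma^n$.
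\end{rem}

We shall use the Taylor estimate
\begin{align}\label{eq:taylor}
|u+v|^{p_0}-|u|^{p_0}-p_0|u|^{p_0-2}uv\le K(|u|^{p_0-2}|v|^2+|v|^{p_0}).
\end{align}

\begin{lem}\label{lem:exact}
SDE \eqref{eq:sde} has a unique solution, and $E\|x\|^q\le K$ for every $q\in[2,p_0)$.
\end{lem}
\begin{proof}
The coefficients are continuous, monotone and coercive, so existence and uniqueness follow from \cite{GK}. By It\^o's formula, A-\ref{as:coer}, A-\ref{as:gamma} and \eqref{eq:taylor}, the process $e^{-Kt}(1+|x_t|^{p_0})$ is a non-negative local supermartingale. Hence $P(\|x\|>\lambda)\le K\lambda^{-p_0}$.
\end{proof}

Set $V_k:=1+\max_{j\le k}|x^n_{t_j}|$. Since $|g_j|\le1/(2\sqrt n)$, \eqref{eq:dither} gives $A_k\le V_k+A_k/2$. Therefore
\begin{align}\label{eq:ybound}
|y_k-x^n_{t_k}|\le n^{-1/2}V_k,\qquad 1+|y_k|\le2V_k.
\end{align}
We write $E_k$ for the conditional expectation given $\mathscr F_{t_k}$.

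\begin{lem}\label{lem:step}
For $q\in[2,p_0]$,
$$
E_k\sup_{t_k\le t\le t_{k+1}}|x^n_t-y_k|^q\le K\min(n^{-3/4},n^{-1}V_k^\chi)V_k^q.
$$
For all $q\in[1,p_0]$, the left hand side is at most $Kn^{-1/4}V_k^q$.
\end{lem}
\begin{proof}
Let $q\ge2$. By \eqref{eq:ybound} and the moment inequalities for Wiener and compensated Poisson integrals, the left hand side is at most
$$
K\big(n^{-q/2}V_k^q+n^{-q}|b^n(y_k)|^q+(n^{-1}|\sigma^n(y_k)|^2)^{q/2}+n^{-1}V_k^q\big).
$$
By Remark \ref{rem:coef}, the second term is at most $Kn^{-1}V_k^q$, and the third is at most $Kn^{-1}|\sigma^n(y_k)|^2V_k^{q-2}$. The first claim follows. Jensen's inequality gives the second claim for $q<2$.
\end{proof}

\begin{lem}\label{lem:moment}
For every $q\in[2,p_0)$, $EV_n^q\le K$.
\end{lem}
\begin{proof}
For $t\in[t_k,t_{k+1}]$, Remark \ref{rem:coef} and \eqref{eq:ybound} give
$$
2x^n_tb^n(y_k)+(p_0-1)|\sigma^n(y_k)|^2\le KV_k^2+Kn^{1/4}V_k|x^n_t-y_k|.
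$$
It\^o's formula and \eqref{eq:taylor} then yield
\begin{align*}
E_k|x^n_{t_{k+1}}|^{p_0}-|x^n_{t_k}|^{p_0}
&\le K\int_{t_k}^{t_{k+1}}E_k\Big[|x^n_t|^{p_0-2}\big(V_k^2+n^{1/4}V_k|x^n_t-y_k|\big)+V_k^{p_0}\Big]dt\\
&\le Kn^{-1}V_k^{p_0}.
\end{align*}
In the last step we used $|x^n_t|\le2V_k+|x^n_t-y_k|$ and Lemma \ref{lem:step}.

We finish with a stochastic Gronwall argument in weak form. Let $U_k:=1+\max_{j\le k}|x^n_{t_j}|^{p_0}$. Stopping at the first index at which $U$ exceeds $\lambda\ge1$, we obtain
$$
\lambda P(U_k>\lambda)\le K+\frac Kn\sum_{j<k}E[U_j;\,U_j\le\lambda].
$$
Fix $\theta\in(q/p_0,1)$ and set $\phi_k:=\sup_{\lambda>0}\lambda^\theta P(U_k>\lambda)$. Then
$$
E[U_j;\,U_j\le\lambda]\le\int_0^\lambda P(U_j>u)\,du\le\frac{\phi_j\lambda^{1-\theta}}{1-\theta}.
$$
Thus $\phi_k\le K+Kn^{-1}\sum_{j<k}\phi_j$, and so $\phi_n\le K$. Since $\theta p_0>q$, the claim follows.
\end{proof}

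\section{Proof of Main Results}\label{sec:proofs}

We first compare the scheme with the solution driven by the same noise. We use Bernstein's inequality in the following form. If a local martingale $\mathcal N$ with $\mathcal N_0=0$ has jumps bounded by $a$ and predictable quadratic variation bounded by $a^2$, then $P(\sup_t|\mathcal N_t|>ua)\le Ke^{-u/K}$.

\begin{lem}\label{lem:strong}
For every $\mu\in\mathscr M$,
$$
E\|x[\mu]-\bar x^n[\mu]\|^2\le Kn^{-1}(\log(2n))^2.
$$
\end{lem}
\begin{proof}
Let $e_t:=x_t-x^n_t$. For $t\in[t_k,t_{k+1})$, put
$$
\varrho_t:=|b(x^n_t)-b^n(y_k)|^2+|\sigma(x^n_t)-\sigma^n(y_k)|^2+|x^n_t-y_k|^2.
$$
By A-\ref{as:poly} and Remark \ref{rem:coef},
$$
\varrho_t\le KV_k^{2\chi}|x^n_t-y_k|^2+K|x^n_t-y_k|^{2\chi+2}+Kn^{-1}V_k^{6\chi+2}.
$$
Lemmas \ref{lem:step} and \ref{lem:moment} give $E\varrho_t\le K/n$. Since $p_1>2$, Young's inequality, A-\ref{as:mono} and A-\ref{as:gamma} show that the drift of $|e_t|^2$ is at most $K(|e_t|^2+\varrho_t)$. By localisation and Fatou's lemma, $E|e_\zeta|^2\le K/n$ for every stopping time $\zeta\le1$. Hence
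$$
P(\|e\|>\lambda)\le Kn^{-1}\lambda^{-2}.
$$
Fix $q\in(2,p_0)$. Lemmas \ref{lem:exact}, \ref{lem:step} and \ref{lem:moment} also give the crude bound $P(\|e\|>\lambda)\le Kn\lambda^{-q}$. Use the first bound for $n^{-1/2}\le\lambda\le n^{2/(q-2)}$ and the second for larger $\lambda$. Integration yields $E\|e\|^2\le Kn^{-1}\log(2n)$.

It remains to compare $x^n$ with $\bar x^n$. On $[t_k,t_{k+1})$, their difference consists of the dither, the drift, the compensator of the jumps larger than $n^{-1/2}$, and the martingale
$$
\mathcal N^k_t:=\sigma^n(y_k)(w_t-w_{t_k})+\int_{t_k}^t\int_{|z|\le n^{-1/2}}\gamma(y_k,z)\tilde N(ds,dz).
$$
The first three terms are bounded by $Kn^{-1/2}V_k$, because $\int_{|z|>n^{-1/2}}|z|\mu(dz)\le L\sqrt n$. Let
$$
\eta_k:=\sqrt n\,V_k^{-1-\chi/2}\sup_{t_k\le t\le t_{k+1}}|\mathcal N^k_t|.
$$
Bernstein's inequality gives $P(\eta_k>u\,|\,\mathscr F_{t_k})\le Ke^{-u/K}$. Moreover,
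$$
\max_kV_k^{\chi+2}\eta_k^2\le u^2V_n^{\chi+2}+\sum_kV_k^{\chi+2}\eta_k^2I_{\{\eta_k>u\}}.
$$
Take $u$ to be a large multiple of $\log(2n)$ and apply Lemma \ref{lem:moment}. This gives $E\|x^n-\bar x^n\|^2\le Kn^{-1}(\log(2n))^2$.
\end{proof}

The next lemma contains the property of the dither on which the method depends. Let $B$ be the matrix with entries $B_{kI}=I_{\{k\in I\}}$, for $1\le k\le n$ and $I\in\mathscr D$, and let $\Gamma:=s^2BB^*$. The matrix $\Gamma$ is invertible, because $\mathscr D$ contains the singletons. For sequences $u,v$ of length $n$, write
$$
\langle u,v\rangle:=\sum_{i,j}(\Gamma^{-1})_{ij}\,u_iv_j.
$$
The entries may be scalars or vectors, and the form is extended bilinearly to complex entries. The density of $G$ on $(\mathbb R^d)^n$ is $\varphi(u)=\mathrm{const}\cdot\exp(-\langle u,u\rangle/2)$.

For $0\le k<n$, let $\mathbf 1^k$ be the indicator sequence of $\{k+1,\dots,n\}$. Define
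$$
\Xi(u):=\frac{s}{\sqrt M}\max_{0\le k<n}|\langle u,\mathbf 1^k\rangle|,\qquad \rho:=\frac{s}{2L\sqrt M}=64\,\delta_n.
$$

\begin{lem}\label{lem:tree}
One has $P(g\ne G)\le Ke^{-3M}$ and $Ee^{\Xi(G)}\le Kn$. Further, let $y_0,\dots,y_n\in\mathbb R^d$ be arbitrary, let $A_j$ be as in \eqref{eq:dither}, and put
\begin{align}\label{eq:v}
v^k(z):=\big(A_j^{-1}\gamma(y_k,z)I_{\{j>k\}}\big)_{j=1}^n.
\end{align}
Then, for all $u\in(\mathbb R^d)^n$ and all $z\in\mathbb C^r$ with $|z|\le\rho$,
$$
|\langle u,v^k(z)\rangle|\le\Xi(u),\qquad |\langle v^k(z),v^k(z)\rangle|\le1.
$$
\end{lem}
\begin{proof}
Each $G_k$ is centred Gaussian, with independent coordinates of variance $(J+1)s^2\le Ms^2$. Hence
$$
P\big(|G_k|>1/(2\sqrt n)\big)\le2^{d/2}\exp\big(-1/(16nMs^2)\big)=2^{d/2}e^{-4M}.
$$
The first claim follows, since $n\le2^M$.

The set $\{k+1,\dots,n\}$ is a disjoint union of at most $J+1$ dyadic blocks. Thus $\mathbf 1^k=B\lambda$ for some $\lambda$ with $|\lambda|^2\le M$. Since $B^*(BB^*)^{-1}B$ is an orthogonal projection,
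\begin{align}\label{eq:stepnorm}
\langle\mathbf 1^k,\mathbf 1^k\rangle\le M/s^2.
\end{align}
The vector $\langle G,\mathbf 1^k\rangle$ is centred Gaussian, with independent coordinates of variance $\langle\mathbf 1^k,\mathbf 1^k\rangle$. Bounding the maximum by a sum gives $Ee^{\Xi(G)}\le Kn$.

Finally, $A_j$ is non-decreasing in $j$. Therefore
$$
\big(A_j^{-1}I_{\{j>k\}}\big)_j=\sum_{i=k}^{n-1}c_i\mathbf 1^i\qquad\text{with}\qquad\sum_i|c_i|\le\frac2{A_{k+1}}.
$$
By A-\ref{as:analytic}, $|\gamma(y_k,z)|\le LA_{k+1}\rho$. The last two claims now follow from the definitions of $\Xi$ and $\rho$, and from \eqref{eq:stepnorm}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tv}}]
By Lemma \ref{lem:tree}, we may replace $g$ by $G$ in both schemes at a cost of $Ke^{-3M}$. Write $\delta:=\delta_n$ and $\mu_\theta:=(1-\theta)\mu+\theta\mu'$ for $\theta\in[0,1]$. The pair formed by $w$ and the jumps larger than $\delta$ has the same law for all $\theta$. We condition on this pair throughout. Since $\delta\le n^{-1/2}$, the output \eqref{eq:output} is then a fixed function of $y=(y_1,\dots,y_n)$. It suffices to compare the conditional laws of $y$.

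\smallskip
\emph{Step 1: the density of $y$.} Under $\mu_\theta$,
$$
x^n_{t_{k+1}}-x^n_{t_k}=h_k(y_k)+\zeta_k.
$$
The measurable function $h_k$ collects the drift, the Wiener increment and the compensated jumps larger than $\delta$. It does not depend on $\theta$. Given $G$ and the earlier steps, $\zeta_k$ has the law $\pi_\theta(y_k,\cdot)$ of the compensated integral of $\gamma(y_k,\cdot)$ over $\{|z|\le\delta\}$ and a time interval of length $1/n$. Hence the joint law of $G$ and $(\zeta_k)$ is
$$
\varphi(u)\,\pi_\theta(y_0,d\zeta_0)\,du_1\,\pi_\theta(y_1,d\zeta_1)\,du_2\cdots\pi_\theta(y_{n-1},d\zeta_{n-1})\,du_n,
$$
where $y$ is determined recursively by
\begin{align}\label{eq:change}
u_j=A_j^{-1}\Big(y_j-x_0-\sum_{k<j}\big(h_k(y_k)+\zeta_k\big)\Big).
\end{align}
Once the earlier variables are fixed, \eqref{eq:change} is an affine relation between $u_j$ and $y_j$, with $du_j=A_j^{-d}dy_j$. We make these substitutions one after another.

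To state the result, regard $y$ as a deterministic parameter. Let $\zeta_0,\dots,\zeta_{n-1}$ be independent with laws $\pi_\theta(y_k,\cdot)$, and denote their expectation by $\hat E$. Let $U_\theta(y)$ be the random vector defined by the right hand side of \eqref{eq:change}, and let $\mathcal J(y):=\prod_{j=1}^nA_j^{-d}$. By Tonelli's theorem, for every measurable $H\ge0$,
\begin{align}\label{eq:joint}
EH(y,G)=\int\mathcal J(y)\,\hat E\big[H(y,U_\theta(y))\,\varphi(U_\theta(y))\big]dy.
\end{align}
In particular, $y$ has the density $p_\theta(y)=\mathcal J(y)\hat E\varphi(U_\theta(y))$.

\smallskip
\emph{Step 2: differentiation in $\theta$.} For fixed $y$, the vector $U_\theta(y)$ is a constant minus a centred infinitely divisible vector with characteristic exponent
$$
\frac1n\sum_{k=0}^{n-1}\int_{|z|\le\delta}\big(e^{i\xi v^k(z)}-1-i\xi v^k(z)\big)\mu_\theta(dz).
$$
Here $v^k$ is given by \eqref{eq:v}. This exponent is affine in $\theta$ and is $O(|\xi|^2)$, while $\varphi$ is a Gaussian density. We may therefore differentiate under the Fourier inversion formula. Since
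$$
\varphi(u-v)-\varphi(u)+v\nabla\varphi(u)=\varphi(u)\big(e^{\langle u,v\rangle-\langle v,v\rangle/2}-1-\langle u,v\rangle\big),
$$
we obtain
\begin{align}\label{eq:deriv}
\partial_\theta p_\theta(y)=\frac{\mathcal J(y)}n\sum_{k=0}^{n-1}\hat E\Big[\varphi(U_\theta(y))\int_{|z|\le\delta}\Psi_k(U_\theta(y),z)\,(\mu'-\mu)(dz)\Big],
\end{align}
where
$$
\Psi_k(u,z):=\exp\Big(\langle u,v^k(z)\rangle-\tfrac12\langle v^k(z),v^k(z)\rangle\Big)-1-\langle u,v^k(z)\rangle.
$$

\smallskip
\emph{Step 3: cancellation of moments.} By A-\ref{as:analytic}, $\Psi_k(u,\cdot)$ is holomorphic in a neighbourhood of the complex ball $\{|z|\le\rho\}$. It vanishes to second order at the origin, because $v^k(0)=0$. By Lemma \ref{lem:tree}, it is bounded on this ball by $3e^{\Xi(u)}$. Cauchy's estimate on complex lines shows that its homogeneous Taylor term of degree $l$ is bounded by $3e^{\Xi(u)}(|z|/\rho)^l$.

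The terms of degrees $2,\dots,M$ have the same integrals with respect to $\mu$ and $\mu'$. For $|z|\le\delta=\rho/64$, the sum of the remaining terms is bounded by $Ke^{\Xi(u)}64^{-M}|z|^2/\rho^2$. Hence
$$
\Big|\int_{|z|\le\delta}\Psi_k(u,z)\,(\mu'-\mu)(dz)\Big|\le K\,64^{-M}\rho^{-2}e^{\Xi(u)},
$$
uniformly in $y$ and $k$. Insert this in \eqref{eq:deriv}, integrate over $y$, and apply \eqref{eq:joint} with $H(y,u)=e^{\Xi(u)}$. Since $\rho^{-2}\le KnM^3$ and $n\le2^M$, Lemma \ref{lem:tree} gives
$$
\int|\partial_\theta p_\theta(y)|\,dy\le K\,64^{-M}\rho^{-2}Ee^{\Xi(G)}\le K\,64^{-M}n^2M^3\le Ke^{-2M}.
$$
This bound does not depend on the variables on which we conditioned. Integrating over $\theta$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $f\in\mathrm{Lip}_1$. By Lemmas \ref{lem:exact} and \ref{lem:strong}, $E\|\bar x^n[\mu]\|^2\le K$ for all $\mu\in\mathscr M$. The measure $\nu_n$ is $(\delta_n,M)$-equivalent to $\nu$, and hence also $(\delta_{n/2},M)$-equivalent to $\nu$. Couple the paths as in Theorem \ref{thm:tv} and use the Cauchy--Schwarz inequality on the event that they differ. This gives
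$$
|Ef(\bar x^l[\nu_n])-Ef(\bar x^l[\nu])|\le Ke^{-M}
$$
for $l=n$ and, when $n\ge2$, for $l=n/2$. Once $\nu_n$ is replaced by $\nu$ on every level, the sum of the $EQ_J$ telescopes. By Lemma \ref{lem:strong},
$$
|E\hat S_\varepsilon(f)-Ef(x)|\le KMe^{-M}+KM2^{-J_*/2}\le K\varepsilon.
$$

For the variance, compare both paths in $Q_J$ with the solution $x[\nu_n]$ driven by the same noise. Lemma \ref{lem:strong} gives $\operatorname{Var}Q_J\le KM^22^{-J}$ for $J\ge1$. The same bound holds for $J=0$, since $\operatorname{Var}Q_0\le E\|\bar x^1[\nu_1]-x_0\|^2$. Therefore
$$
\operatorname{Var}\hat S_\varepsilon(f)\le\sum_{J=0}^{J_*}\frac{KM^22^{-J}}{S_J}\le K\varepsilon^2.
$$

By \eqref{eq:cost}, the expected cost is at most
$$
KM^{\max(3,r)}\sum_{J=0}^{J_*}2^JS_J\le KM^{\max(3,r)}\big(\varepsilon^{-2}M^4+2^{J_*}\big).
$$
The minimality of $J_*$ gives $2^{J_*}\le K\varepsilon^{-2}M^2$ and $M\le K\log(1/\varepsilon)$, which proves the theorem.
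\end{proof}

\begin{rem}
For globally Lipschitz coefficients, Theorem \ref{thm:main} holds with $p_0=2$, which is the moment assumption of \cite{Der,DH}. In this case Doob's and Gronwall's inequalities give $E\|x\|^2+EV_n^2\le K$ and $E\|x-x^n\|^2\le K/n$ directly. The second half of the proof of Lemma \ref{lem:strong} and the proofs of Theorems \ref{thm:tv} and \ref{thm:main} then use only second moments.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
We use Esseen's bound for concentration functions \cite[Chapter III]{Pet}. It states that an infinitely divisible variable $X$ with Gaussian variance $v$ and L\'evy measure $\Pi$ satisfies
$$
\sup_{c\in\mathbb R}P(|X-c|\le u)\le K\Big(vu^{-2}+\int\min(1,z^2/u^2)\,\Pi(dz)\Big)^{-1/2}.
$$
Choose $k$ with $2\tau\le2^k<4\tau$, and put $u:=k^{-4/\beta}$. For a path $\omega$, let $\Delta_i\omega:=\omega_{i/k}-\omega_{(i-1)/k}$. Let $c$ be a median of $\Delta_1x$. For large $k$, Esseen's bound gives
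$$
P(|\Delta_1x-c|\le u)\le Kk^{-3/2}\le1/(2k).
$$
For $\kappa\in\{-1,1\}^k$, define
$$
f_\kappa(\omega):=\tfrac12\min_{i\le k}\big(\kappa_i(\Delta_i\omega-c)\big)^+.
$$
By the independence of the increments,
$$
Ef_\kappa(x)\ge\frac u2\Big(\frac12-\frac1{2k}\Big)^k\ge\frac{u2^{-k}}8.
$$
Each $f_\kappa$ belongs to $\mathrm{Lip}_1$, and the sets $\{f_\kappa>0\}$ are disjoint. If $f_\kappa(\omega)>0$, $f_{\kappa'}(\omega')>0$ and $\kappa_i\ne\kappa_i'$, then
$$
f_\kappa(\omega)+f_{\kappa'}(\omega')\le\tfrac12|\Delta_i(\omega-\omega')|\le\|\omega-\omega'\|.
$$
Hence $f:=\sum_\kappa s_\kappa f_\kappa$ belongs to $\mathrm{Lip}_1$ for any signs $s_\kappa$.

Choose these signs independently and uniformly. Each evaluation of $f$ reveals at most one of them. Given the evaluations and the internal randomness of the algorithm, the unrevealed signs are still independent and uniform. Their expected number is at least $2^k-\tau\ge2^{k-1}$. The mean square error, averaged over the signs, is therefore at least $2^{k-1}(u2^{-k}/8)^2$. This proves the claim.
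\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:wass}}]
Fix $q:=(2+p_0)/2$ and $K_0:=\max(4,q/(q-2))$. Suppose that $\mu$ and $\mu'$ are $(\delta_n,M)$-equivalent. Glue together the couplings of Lemma \ref{lem:strong} and Theorem \ref{thm:tv}; this is possible because $D$ is a standard Borel space. On the event that the two schemes agree, use Lemma \ref{lem:strong}. On its complement, use H\"older's inequality and Lemma \ref{lem:exact}. We obtain
\begin{align}\label{eq:W}
\mathcal W_2(x[\mu],x[\mu'])\le Kn^{-1/2}\log(2n)+Ke^{-M(1-2/q)}.
\end{align}

(i) We may assume that $\delta$ is small and that $M=\lceil K_0\log(1/\delta)\rceil$. Let $n=2^J$ be the largest power of two with $\delta_n\ge\delta$. Then $M\ge J+2$, $n\le\delta^{-2}$ and $n^{-1/2}\le K\delta M^{3/2}$. The claim follows from \eqref{eq:W}.

(ii) Apply \eqref{eq:W} to $\nu$ and $\nu_n$, and Lemma \ref{lem:strong} to $\nu_n$. The cost is given by \eqref{eq:cost}.

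(iii) Let $\mu$ be a $(\delta,M)$-compression of $\nu$, with $M=\lceil K_0\log(1/\delta)\rceil$. By (i), it suffices to approximate $x[\mu]$. Take the grid formed by the multiples of $h:=1/\lceil\delta^{-\beta}\rceil$ and the times of the jumps larger than $\delta$. It has at most $K\delta^{-\beta}$ points on average. Let $\iota(t)$ be the last grid point not exceeding $t$, and define
$$
d\tilde x_t=b(\tilde x_{\iota(t-)})dt+\int_Z\gamma(\tilde x_{\iota(t-)},z)\tilde N(dt,dz),\qquad\tilde x_0=x_0.
$$
As in Section \ref{sec:sim}, the step function $\tilde x_{\iota(\cdot)}$ can be simulated at expected cost $K\delta^{-\beta}M^r$. The coefficients grow at most linearly, so $E\|\tilde x\|^{p_0}\le K$.

Consider the martingale
$$
\mathcal N_t:=\int_0^t\int_{|z|\le\delta}\frac{\gamma(\tilde x_{\iota(s-)},z)}{1+|\tilde x_{\iota(s-)}|}\tilde N(ds,dz).
$$
Its jumps are bounded by $L\delta$. Its predictable quadratic variation over a time interval of length $h$ is at most $Kh\delta^{2-\beta}\le K\delta^2$. Let $O$ be its largest oscillation over the intervals $[jh,(j+1)h]$. By Bernstein's inequality, $(EO^p)^{1/p}\le K\delta\log(1/\delta)$ for each fixed $p$.

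The assumption on $\nu$ also gives $h\int_{|z|>\delta}|z|\mu(dz)\le K\delta\log(1/\delta)$, and $h\le\delta$. No jump larger than $\delta$ occurs in $(\iota(t),t]$. Therefore
$$
|\tilde x_t-\tilde x_{\iota(t)}|\le K(1+\|\tilde x\|)\big(\delta\log(1/\delta)+O\big).
$$
By H\"older's inequality, $E\|\tilde x-\tilde x_{\iota(\cdot)}\|^2\le K\delta^2(\log(1/\delta))^2$. Since the coefficients are Lipschitz, Doob's and Gronwall's inequalities give the same bound for $E\|x[\mu]-\tilde x\|^2$. This completes the proof.
\end{proof}

\section{Examples}

The comparisons below concern proved bounds. No simulations are reported.

\subsection*{Example 1}
Let $dx_t=c(x_{t-})d\ell_t$, where $c$ is a Lipschitz matrix function of any rank. Let $\ell$ be a square integrable L\'evy process in $\mathbb R^r$ with Blumenthal--Getoor index $\beta$. The table gives the exponent $a$ in the cost $\varepsilon^{-a}$ of computing $Ef(x)$ for $f\in\mathrm{Lip}_1$, up to arbitrarily small losses.

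\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $\beta=4/3$ & $\beta=3/2$ & $\beta=1.9$ & $\beta\to2$\\ \hline
Small jumps discarded \cite{DH} & $4$ & $6$ & $38$ & $\infty$\\
Gaussian substitution \cite{Der} & $3$ & $3.6$ & $5.43$ & $6$\\
Theorem \ref{thm:main} & $2$ & $2$ & $2$ & $2$\\ \hline
\end{tabular}
\end{center}

\subsection*{Example 2}
The following is a version of the test equation of \cite{KS} with jumps of infinite variation:
$$
dx_t=(x_t-x_t^3)dt+\tfrac13x_t^2dw_t+x_{t-}\int_Zz\tilde N(dt,dz),\qquad\nu(dz)=\frac{e^{-|z|}}{|z|^{1+\beta}}dz,
$$
where $1<\beta<2$. The assumptions hold with $\chi=2$, $p_0=15$ and $p_1=3$. For A-\ref{as:mono}, use $x^2+x\bar x+\bar x^2\ge\frac34(x+\bar x)^2$.

Let $z_i$ and $\omega_i$ be the nodes and weights of the Gauss rule for $|z|^{1-\beta}e^{-|z|}$ on $[-\delta_n,\delta_n]$, with an even number of nodes, at least $M/2$. By symmetry no node is zero. The compression $\nu_n$ places mass $\omega_i/z_i^2$ at $z_i$. Theorem \ref{thm:main} then computes, for instance, $E\sup_{t\le1}x_t$ with root mean square error $\varepsilon$ at cost $K\varepsilon^{-2}(\log(1/\varepsilon))^7$, for every $\beta\in(1,2)$.

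\begin{thebibliography}{99}
\bibitem{AR} S. Asmussen and J. Rosi\'nski, Approximations of small jumps of L\'evy processes with a view towards simulation, \emph{J. Appl. Probab.} 38 (2001), 482--493.
\bibitem{BQ} V. Bally and Y. Qin, Total variation distance between a jump-equation and its Gaussian approximation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 10 (2022).
\bibitem{CSS} T.-H. H. Chan, E. Shi and D. Song, Private and continual release of statistics, \emph{ACM Trans. Inf. Syst. Secur.} 14 (2011).
\bibitem{CDMR} J. Creutzig, S. Dereich, T. M\"uller-Gronbach and K. Ritter, Infinite-dimensional quadrature and approximation of distributions, \emph{Found. Comput. Math.} 9 (2009), 391--429.
\bibitem{Der} S. Dereich, Multilevel Monte Carlo algorithms for L\'evy-driven SDEs with Gaussian correction, \emph{Ann. Appl. Probab.} 21 (2011), 283--311.
\bibitem{DH} S. Dereich and F. Heidenreich, A multilevel Monte Carlo algorithm for L\'evy-driven stochastic differential equations, \emph{Stochastic Process. Appl.} 121 (2011), 1565--1587.
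\bibitem{Dev} L. Devroye, \emph{Non-Uniform Random Variate Generation}, Springer, 1986.
\bibitem{DWZ} Y. Ding, S. Wu and Y. Zhang, Strong convergence and temporal-spatial regularity for tamed Euler approximations of L\'evy-driven SDEs, arXiv:2604.24319 (2026).
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum, Differential privacy under continual observation, \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010), 715--724.
\bibitem{Four} N. Fournier, Simulation and approximation of L\'evy-driven stochastic differential equations, \emph{ESAIM Probab. Stat.} 15 (2011), 233--248.
\bibitem{Giles} M. B. Giles, Multilevel Monte Carlo path simulation, \emph{Oper. Res.} 56 (2008), 607--617.
\bibitem{GM} J. Gonz\'alez C\'azares and A. Mijatovi\'c, Simulation of the drawdown and its duration in L\'evy models via stick-breaking Gaussian approximation, \emph{Finance Stoch.} 26 (2022), 671--732.
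\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On stochastic equations with respect to semimartingales I, \emph{Stochastics} 4 (1980), 1--21.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.
\bibitem{KOT} A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov, Optimal simulation schemes for L\'evy driven stochastic differential equations, \emph{Math. Comp.} 83 (2014), 2293--2324.
\bibitem{KS} C. Kumar and S. Sabanis, On explicit approximations for L\'evy driven SDEs with super-linear diffusion coefficients, \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Sab} S. Sabanis, Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients, \emph{Ann. Appl. Probab.} 26 (2016), 2083--2105.
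\bibitem{Sch} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.
\bibitem{WY} Y. Wu and P. Yang, Optimal estimation of Gaussian mixtures via denoised method of moments, \emph{Ann. Statist.} 48 (2020), 1981--2007.
\bibitem{Zh} X. Zhang, A multi-dimensional central limit bound and its application to the Euler approximation for L\'evy-SDEs, \emph{ESAIM Probab. Stat.} 23 (2019).
\end{thebibliography}

\end{document}
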